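\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\hV}{\widehat{\mathcal V}}
\newcommand{\sVW}{\mathrm{sVW}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\varnothing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
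\DeclareMathOperator{\ch}{ch}

\title{Minimal categorifications for the electrical Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The translation functors of the periplectic Lie superalgebra $\mathfrak p(n)$ satisfy the relations of the electrical Lie algebra. We develop a Chuang--Rouquier type structure theory for such categorical actions. We categorify every irreducible tensor module of the electrical Lie algebra and prove that the result is unique. Every bounded module category over the affine VW supercategory has a finite filtration by base changes of these minimal categorifications, and this classifies the simple ones. As applications we categorify all finite dimensional irreducible representations of $\mathfrak{sp}_{2m}$ in its electrical presentation, determine the cells of the acting monoidal category, and prove a Bernstein--Gelfand theorem for category $\cO$ of $\mathfrak p(n)$. The main tool is a comultiplication on the affine VW supercategory.
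\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background}
Categorical actions of Kac--Moody algebras owe much of their power to three theorems. Every irreducible integrable highest weight module has a categorification \cite{KK,Web}. This categorification is unique. Finally, under mild finiteness assumptions, any categorification is filtered by base changes of the irreducible ones \cite{CR,Rou}.

The periplectic Lie superalgebra $\mathfrak p(n)$ lies outside this theory. Tensoring with its natural representation gives an action of the affine VW supercategory $\sVW$ \cite{BDE2}. The resulting translation functors $\Theta_i$, $i\in\Z$, satisfy
\[
[e_i,e_j]=0\quad(|i-j|>1),\qquad [e_i,[e_i,e_j]]=-2e_i\quad(|i-j|=1)
\]
on Grothendieck groups. These relations define the \emph{electrical Lie algebra} $\mathfrak e$ of Lam and Pylyavskyy \cite{LP}, a symplectic Lie algebra of infinite rank. Nehme and Stroppel \cite{NS} introduced electric KLR algebras as graded versions of $\sVW$, and used them to categorify a quantization of $U(\mathfrak e)$ and its Fock spaces with generic charges.

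\subsection*{Goal of the paper}
We prove the three theorems above for the electrical Lie algebra. The usual arguments do not apply. The categories have no weight decomposition for a Cartan subalgebra of $\mathfrak e$. The left and right adjoints of $\Theta_i$ are different. Cyclotomic quotients categorify modules of infinite length, and so do not give the irreducible modules.

By an \emph{electric categorification} we mean a Karoubian $\sVW$-module category with finite dimensional morphism spaces and integral eigenvalues of the dots. We call it \emph{bounded} if all sufficiently long products of commuting functors $\Theta_i$ vanish, see Definition~\ref{def:cat}. Category $\cO$ for $\mathfrak p(n)$ is bounded, and so are all its stable subquotients.

\subsection*{The structure theory}
The irreducible tensor modules $V(\la)$ of $\mathfrak e$ are labelled by partitions. We write $K$ for the complexified split Grothendieck group.

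\begin{mainthm}[see Theorem~\ref{thm:structure}]\label{A}
For each partition $\la$ there are a commutative local ring $Z_\la$ and a $Z_\la$-linear category $\hV(\la)$ with an action of the $\Theta_i$, such that $K(\hV(\la))\cong V(\la)$ and the following holds. Every electric categorification $\cC$ has a canonical descending filtration, indexed by partitions, with layers
\[
\cC_\la\simeq\hV(\la)\boxtimes_{Z_\la}\cA_\la .
\]
Here $\cA_\la$ is a multiplicity category and the $\Theta_i$ act on the first factor only. The filtration is finite if $\cC$ is bounded.
\end{mainthm}

Specializing $Z_\la$ to its residue field gives the \emph{minimal categorification} $\cV(\la)$.

\begin{mainthm}[see Theorem~\ref{thm:minimal} and Corollary~\ref{cor:finite}]\label{B}
The category $\cV(\la)$ is a simple, self-injective electric categorification of $V(\la)$. Every simple bounded electric categorification is equivalent to $\cV(\la)$, or to its tensor product with the Clifford algebra of rank one, for a unique $\la$. Every finite dimensional irreducible representation of $\mathfrak{sp}_{2m}$, with its electrical generators, is categorified by a full subcategory of some $\cV(\la)$.
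\end{mainthm}

\subsection*{Cells}
The $\Theta_i$ generate a monoidal category $\cU$ which acts on all electric categorifications. Its indecomposable objects form a basis $B$ of $U(\mathfrak e)$.

\begin{mainthm}[see Theorem~\ref{thm:cells} and Corollary~\ref{cor:finite}]\label{C}
The two-sided cells of $\cU$ are labelled by partitions, and the cell order is weak dominance. The cell of $\la$ is the product of a basis of $V(\la)$ with a basis of its restricted dual. Dually, $\C[\mathrm{Sp}_{2m}]$ has a basis which is adapted to the Peter--Weyl filtration, and whose structure constants for product and coproduct are nonnegative integers.
\end{mainthm}

\subsection*{The periplectic Lie superalgebra}
Bernstein and Gelfand \cite{BG} showed that projective functors for a semisimple Lie algebra are determined by their action on the Grothendieck group. Their proof rests on the centre of the enveloping algebra, which is trivial for $\mathfrak p(n)$.

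\begin{mainthm}[see Theorems~\ref{thm:BG} and~\ref{thm:parabolic}]\label{D}
Two objects of $\cU$, for instance two direct sums of compositions of translation functors, give isomorphic functors on the integral category $\cO$ of $\mathfrak p(n)$ if and only if they agree on the classes of Verma modules. Moreover, each $\cV(\la)$ is a category of projective modules in a parabolic category $\cO$ for $\mathfrak p(|\la|)$.
\end{mainthm}

\subsection*{Methods and earlier work}
We first construct a comultiplication on $\sVW$ (Theorem~\ref{thm:comult}). It shows that $B$ acts positively on tensor products. Combined with complete reducibility for $\mathfrak{sp}_{2m}$, this forces certain annihilator ideals to be spanned by subsets of $B$. Modulo such an ideal, a product of commuting divided powers and its adjoint form an idempotent comonad of rank one. This comonad replaces the projection onto a highest weight space.

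The shape of Theorems~\ref{A} and~\ref{B} is taken from \cite{CR,Rou}, and that of Theorem~\ref{C} from Lusztig's refined Peter--Weyl theorem \cite[Ch.~29]{Lus}. The argument with the comonad is close to the treatment of strongly regular cells by Mazorchuk and Miemietz \cite{MM}. The idea of a comultiplication with values in a localized two-coloured category is due to Brundan, Savage and Webster \cite{BSW}, for Heisenberg categories. For $\la=(1^n)$ the category $\cV(\la)$ is known. It appears in \cite{BDE1}, as a layer of the periplectic Deligne category in \cite{CE}, and diagrammatically in \cite{Neh}.

We work with the ungraded category $\sVW$ in characteristic zero, that is, at $q=1$. For unbounded $\cC$ we describe all layers, but we do not prove that the filtration is always separated.

\subsection*{Some preliminaries and notation}
The ground field is $\C$, and supercategories are as in \cite{BE}. We adjoin parity shifts to all categories and ignore them. Thus $\cong$ means isomorphic up to parity shifts of direct summands, and $K(\cC)$ has as basis the indecomposable objects up to parity. Ideals are homogeneous. We write $\add$ for the closure under finite direct sums and summands. A vector is \emph{positive} if its coordinates in a given basis are nonnegative integers.

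\section{The electrical Lie algebra and its representations}

\subsection{Tensor modules}
Let $U=U(\mathfrak e)$ and $e_i^{(a)}=e_i^a/a!$. Let $H$ have basis $\alpha_i$, $i\in\Z$, with the skew form given by $\langle\alpha_i,\alpha_{i+1}\rangle=(-1)^i$ and $\langle\alpha_i,\alpha_j\rangle=0$ for $|i-j|\ne1$. Then $\mathfrak e$ acts on $H$ by $e_i\xi=(-1)^{i+1}\langle\xi,\alpha_i\rangle\alpha_i$. In other words $e_i\alpha_{i\pm1}=\alpha_i$, and $e_i$ kills all other $\alpha_j$.

A \emph{window} is an interval $J\subset\Z$ of even cardinality $2m$. The span $H_J$ of the $\alpha_i$, $i\in J$, is nondegenerate. By \cite{LP}, the generators $e_i$, $i\in J$, with the electrical relations define the Lie algebra $\mathfrak{sp}_{2m}$. Hence they generate a subalgebra $U_J\cong U(\mathfrak{sp}(H_J))$ of $U$, and each $e_i$ is a long root vector.

For a partition $\la$ of length $\ell(\la)\le m$, let $V_J(\la)$ be the irreducible $U_J$-module of traceless tensors of symmetry type $\la$. Put $V(\la)=\bigcup_JV_J(\la)$. We use the following part of the \emph{branching rule}: for $J\subset J'$, the restriction of $V_{J'}(\la)$ contains only modules $V_J(\kappa)$ with $\kappa\subset\la$, and it contains $V_J(\la)$ exactly once if $\ell(\la)\le m$.

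Write $\la\preceq\nu$ (\emph{weak dominance}) if $\la_1+\dots+\la_k\le\nu_1+\dots+\nu_k$ for all $k$. We refine this to the total order $\le$ which compares first the sizes and then the parts lexicographically. Define
\[
x_\la=\prod_{j\ge1}e_{3j}^{(\la_j)},\qquad x'_\la=\prod_{j\ge1}e_{3j-1}^{(\la_j)}.
\]

\begin{lem}\label{lem:x}
Let $J$ be a window containing $2,3,\dots,3\ell(\la)$.
\begin{enumerate}
\item[(a)] If $x_\la V_J(\nu)\ne0$, then $\la\preceq\nu$. The converse holds if $\la\subset\nu$, and in general if $J$ is large enough.
\item[(b)] On $V_J(\la)$ the element $x_\la$ has rank one, $x_\la x'_\la x_\la=x_\la$ and $x'_\la x_\la x'_\la=x'_\la$.
\end{enumerate}
The same statements hold with $x_\la$ and $x'_\la$ interchanged.
\end{lem}

\begin{proof}
The planes $\langle\alpha_{3j-1},\alpha_{3j}\rangle$ are nondegenerate and mutually orthogonal. So the pairs $(e_{3j},e_{3j-1})$ are the standard generators of commuting long root subalgebras $\mathfrak{sl}_2$. Choose a Cartan subalgebra whose first weight coordinates are the weights for these subalgebras. Then $x_\la V_J(\nu)\ne0$ if and only if $V_J(\nu)$ has a weight $\kappa$ with $\kappa_j\ge\la_j$ for $j\le\ell(\la)$. This forces $\la\preceq\nu$. If $\la\subset\nu$, take $\kappa=\nu$. If $\la\preceq\nu$ and $J$ is large, take $\la$ followed by $|\nu|-|\la|$ ones. This proves (a).

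For $\nu=\la$ the only such weight is $\kappa=\la$, which has multiplicity one. So $x_\la$ and $x'_\la$ act nontrivially on only one constituent for the product of the $\mathfrak{sl}_2$'s, the one with highest weights $\la_j$. There (b) is clear.
\end{proof}

Let $I_{>\la}$ and $I_{\ge\la}$ be the two-sided ideals of $U$ generated by the $x_\mu$ with $\mu>\la$ and $\mu\ge\la$ respectively.

\begin{lem}\label{lem:ideal}
For any window $J$, the ideal $I_{>\la}\cap U_J$ is the annihilator of the sum of all $V_J(\nu)$ with $\nu\le\la$.
\end{lem}

\begin{proof}
Call this annihilator $A_J$. The branching rule gives $A_{J'}\cap U_J=A_J$ for $J\subset J'$. By Lemma~\ref{lem:x}(a), the ideal $\bigcup_JA_J$ contains $I_{>\la}$.

Conversely, let $J$ be so large that Lemma~\ref{lem:x} applies to the finitely many $\mu>\la$ with $|\mu|\le|\la|+1$. Let $I\subset U_J$ be the ideal generated by these $x_\mu$. It contains $e_3^{|\la|+1}$ and is stable under $\mathrm{Sp}(H_J)$. So it contains the same power of every long root vector. These vectors span $\mathfrak{sp}(H_J)$, hence $I$ has finite codimension by the PBW theorem. By complete reducibility, $I$ is the annihilator of the sum of the $V_J(\nu)$ which it kills. Every $\nu>\la$ contains one of our $\mu$, so $I$ does not kill $V_J(\nu)$. Thus $A_J\subset I\subset I_{>\la}$.
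\end{proof}

\subsection{Link patterns and Fock spaces}
A \emph{link pattern} is a noncrossing matching of finitely many points of $\Z$ by arcs, together with a ray at each remaining point. No ray lies inside an arc. Rays point left or right, both kinds occur, and left rays precede right rays.

Record an up step at each left end of an arc and at each right ray, and a down step at all other points. This gives the boundary of a Young diagram, drawn in the Russian convention with its corner at some $c\in\Z$, the \emph{charge}. A box between the steps $i$ and $i+1$ has \emph{content} $i$.

The \emph{Fock space} $F^c$ has as basis the link patterns of charge $c$, or equivalently all partitions. Let $v_c$ be the empty partition. The operator $e_i$ gives zero if $i$ and $i+1$ are joined by an arc or carry rays of the same kind. Otherwise it joins $i$ and $i+1$ by an arc and reconnects their former partners. If one of them carried a ray, the ray moves to the former partner of the other. If both carried rays, the rays disappear. These operators satisfy the Temperley--Lieb relations
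\begin{equation}\label{eq:TL}
e_i^2=0,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1),
\end{equation}
so $F^c$ is a $U$-module. On partitions the rule has the following consequence:
\begin{equation}\label{eq:box}
\parbox{0.8\textwidth}{$e_i$ adds a box of content $i$ if this is possible. Otherwise it gives zero or a strictly smaller Young diagram.}
\end{equation}

The number of arcs never decreases. Let $N_k$ be the quotient of $F^0$ by the patterns with more than $k$ arcs. Put $N(\nu)=\bigotimes_jN_{\nu'_j}$, where the $\nu'_j$ are the column lengths of $\nu$.

\begin{lem}\label{lem:N}
For large $J$, the $U_J$-module $N(\nu)$ is a direct sum of modules $V_J(\kappa)$ with $\kappa\preceq\nu$, and $V_J(\nu)$ occurs. Hence $I_{>\la}$ is the annihilator of $\bigoplus_{\nu\le\la}N(\nu)$.
\end{lem}

\begin{proof}
As in the previous proof, $U_J/(e_3^2)$ is finite dimensional and semisimple. So $N_k$ is a direct sum of modules $V_J(\kappa)$. The elements $x_{(2)}$ and $x_{(1^{k+1})}$ kill $N_k$. The element $x_{(1^k)}$ does not kill the pattern with arcs $(3j-1,3j)$, $j\le k$. By Lemma~\ref{lem:x}(a), only $\kappa=(1^j)$ with $j\le k$ can occur, and $(1^k)$ does occur. Now take tensor products and apply Lemma~\ref{lem:ideal}.
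\end{proof}

\section{The affine VW supercategory and its comultiplication}

\subsection{The definitions}
The strict monoidal supercategory $\sVW$ of \cite{BDE2} is generated by an object $*$, odd morphisms $\cup\colon\mathbf 1\to*^2$ and $\cap\colon*^2\to\mathbf 1$, and even morphisms $s\in\End(*^2)$ and $y\in\End(*)$. Subscripts indicate positions, and $E=\cup\cap$. In the conventions of \cite{NS} the relations are
\begin{gather}
(1\otimes\cap)(\cup\otimes1)=1=-(\cap\otimes1)(1\otimes\cup),\qquad \cap y_2=\cap(y_1+1),\label{eq:snake}\\
s\cup=-\cup,\qquad s^2=1,\qquad y_2=sy_1s+s+E,\label{eq:quad}\\
(s\otimes1)(1\otimes\cup)=(1\otimes s)(\cup\otimes1),\label{eq:fork}\\
s_1s_2s_1=s_2s_1s_2.\label{eq:braid}
\end{gather}
They imply $\cap s=\cap$, $y_2\cup=(y_1-1)\cup$ and
\begin{equation}\label{eq:dots}
y_2s-sy_1=1+E,\qquad sy_2-y_1s=1-E.
\end{equation}
The substitution $y\mapsto y+t$ preserves the relations. The morphism spaces are spanned by dotted Brauer diagrams, and dots slide along strands modulo diagrams with fewer dots \cite{BDE2}. All endomorphisms of $*^r$ are even.

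For a monic polynomial $f$, the \emph{cyclotomic quotient} $\sVW^f$ is the quotient by the right tensor ideal generated by $f(y)$. A dot can be moved to the leftmost position modulo diagrams with fewer dots. So the morphism spaces of $\sVW^f$ are spanned by the finitely many diagrams with fewer than $\deg f$ dots on each strand. This holds over any commutative $\C$-algebra containing the coefficients of $f$.

On a right $\sVW$-module category put $\Theta={-}\otimes*$, and let $\Theta_i$ be the generalized $i$-eigenspace of $y$ on $\Theta$. For a word $w$, let $\Theta_w$ be the corresponding composition. By \eqref{eq:snake}, the right adjoint of $\Theta_i$ is $\Theta_{i-1}$ and its left adjoint is $\Theta_{i+1}$, up to parity.

\begin{defi}\label{def:cat}
An \emph{electric categorification} is an additive Karoubian supercategory $\cC$ with finite dimensional morphism spaces and a right action of $\sVW$, such that $\Theta=\bigoplus_{i\in\Z}\Theta_i$. It is \emph{bounded} if $\prod_j\Theta_{3j}^{\mu_j}=0$ for all but finitely many partitions $\mu$. It is \emph{simple} if it is nonzero and has no proper nonzero $\Theta$-stable ideal of morphisms.
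\end{defi}

\subsection{The Comultiplication Theorem}
Let $\mathcal T$ be the following monoidal supercategory. Its objects are the words in two colours $0,1$. If two words contain the colour $a$ exactly $r_a$ and $r'_a$ times, then their morphism space is
\[
\big(\Hom_{\sVW}(*^{r_0},*^{r'_0})\otimes\Hom_{\sVW}(*^{r_1},*^{r'_1})\big)(\!(t^{-1})\!).
\]
We think of morphisms as two-coloured diagrams in which strands of different colours cross freely, and write $\mathrm{flip}$ for such a crossing. Let $Y$ be $y$ on colour $0$ and $y+t$ on colour $1$. If $Y,Y'$ sit on strands of different colours and $k\in\C$, then any Laurent series in $z^{-1}$ can be evaluated at $z=Y-Y'+k$.

There is a unique series $\varphi(z)\in1+z^{-1}\C[[z^{-1}]]$ with $\varphi(z)\varphi(z-1)=1-z^{-2}$. The series $\varphi(-z-1)$ solves the same equation. Hence
\begin{equation}\label{eq:phi}
\varphi(z-1)=\varphi(-z),\qquad\varphi(z)\varphi(z-1)=\varphi(z)\varphi(-z)=1-z^{-2}.
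\end{equation}

\begin{thm}[Comultiplication Theorem]\label{thm:comult}
There is a monoidal functor $\Delta$ from $\sVW$ to the additive envelope of $\mathcal T$ with
\[
*\mapsto0\oplus1,\qquad y\mapsto Y,\qquad\cup\mapsto\cup_0+\cup_1,\qquad\cap\mapsto\cap_0+\cap_1.
\]
For $a\ne b$, the nonzero components of $\Delta(s)$ are
\begin{align*}
s_a&\colon aa\to aa, & D=(Y_2-Y_1)^{-1}&\colon ab\to ab,\\
G=(p-r)^{-1}\cup_b\cap_a&\colon aa\to bb, & C=\mathrm{flip}\circ\varphi(Y_1-Y_2)&\colon ab\to ba.
\end{align*}
Here $p$ is $Y$ on the right leg of the cup, and $r$ is $Y$ on the left leg of the cap.
\end{thm}

\begin{proof}
This is a check of the relations, see Appendix~\ref{app}.
\end{proof}

\section{Cyclotomic quotients and the monoidal category $\cU$}

\subsection{Grothendieck groups of cyclotomic quotients}
Let $\La=\La_{c_1}+\dots+\La_{c_d}$ be a dominant weight of $\mathfrak{sl}_\infty$, with $d\ge1$, and put $f_\La=\prod_a(y-c_a)$. Let $\cP^\La$ be the additive Karoubian envelope of $\sVW^{f_\La}$, and let $\vac$ be its empty object. For the moment we allow $\Theta_i$ for all $i\in\C$.

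The category $\cP^{\La_c}$ is the periplectic Deligne category, with the Jucys--Murphy elements shifted by $c$. We need the following facts about it from \cite{CE}; see also \cite{NS}. The functor $\Theta_i$ vanishes for $i\notin\Z$. The $[\Theta_i]$ satisfy \eqref{eq:TL}, and $\Theta_i\vac=0$ for $i\neq c$. The indecomposable objects are the $\Theta_{w(\sigma)}\vac$, one for each partition $\sigma$, where $w(\sigma)$ is the content sequence of a standard tableau of shape $\sigma$.

The universal Temperley--Lieb module generated by a vector killed by all $e_i$, $i\ne c$, is spanned by the monomials $e_{w(\sigma)}$. It maps onto both $K(\cP^{\La_c})$ and $F^c$. Therefore $K(\cP^{\La_c})\cong F^c$, with indecomposable objects corresponding to link patterns.

\begin{prop}\label{prop:delta}
There is a linear map $\delta\colon K(\cP^{\La+\La'})\to K(\cP^\La)\otimes K(\cP^{\La'})$ which sends positive vectors to positive vectors and $[\vac]$ to $[\vac]\otimes[\vac]$, and which satisfies
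\[
\delta\circ[\Theta_i]=([\Theta_i]\otimes1+1\otimes[\Theta_i])\circ\delta\qquad(i\in\C).
\]
\end{prop}

\begin{proof}
Put $h=f_\La(y)f_{\La'}(y-t)$, and let $\widetilde\cP$ be the additive Karoubian envelope of $\sVW^h$ over $\C[[t]]$. Its morphism spaces are finitely generated, so idempotents lift. Hence reduction modulo $t$ is a bijection between the isomorphism classes of objects of $\widetilde\cP$ and of $\cP^{\La+\La'}$.

Choose a field $\Omega$ containing both $\C(\!(t)\!)$ and $\C(\!(t^{-1})\!)$ over $\C(t)$. The element $h(Y)$ vanishes on the leftmost strand once we impose $f_\La$ on colour $0$ and $f_{\La'}$ on colour $1$. So $\Delta$ induces a functor from $\widetilde\cP$ to the additive Karoubian envelope of $(\sVW^{f_\La}\boxtimes\sVW^{f_{\La'}})\otimes\Omega$. Since $\C$ is algebraically closed, the indecomposable objects there are the outer products of indecomposable objects of $\cP^\La$ and $\cP^{\La'}$. This defines $\delta$.

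By Hensel's lemma, $\Theta_i$ lifts to the summand of $\Theta$ on which $y-i$ is nilpotent modulo $t$. The functor $\Delta$ takes $\Theta$ to $\bigoplus_{j\in\C}(\Theta_j\boxtimes1)\oplus(1\boxtimes\Theta_j)$, where $y$ has the eigenvalues $j$ and $j+t$. These are congruent to $i$ modulo $t$ only for $j=i$.
\end{proof}

Let $T^\La=F^{c_1}\otimes\dots\otimes F^{c_d}$ and $v_\La=v_{c_1}\otimes\dots\otimes v_{c_d}$. Iterating $\delta$ gives a map $\ch\colon K(\cP^\La)\to T^\La$ which preserves positivity. It intertwines $[\Theta_i]$ with $e_i$ for $i\in\Z$, and with zero for $i\notin\Z$.

Filter $T^\La$ by the total number of boxes. By \eqref{eq:box}, the associated graded operator of $e_i$ is the Chevalley generator $f_i$ of $\mathfrak{sl}_\infty$, acting on a tensor product of ordinary Fock spaces. The $f_i$ generate from $v_\La$ the irreducible module $L(\La)$.

\begin{prop}\label{prop:ch}
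The map $\ch$ is an isomorphism onto $Uv_\La$, and $\operatorname{gr}(Uv_\La)=L(\La)$. In particular $\cP^\La$ is an electric categorification.
\end{prop}

\begin{proof}
Let $K_r$ be spanned by the indecomposable summands of $\Theta^k\vac$ for $k\le r$. Those not in $K_{r-1}$ correspond to the simple modules of $\End(\Theta^r\vac)$ modulo the morphisms factoring through fewer strands. In this quotient all $E_k$ vanish, so it is a quotient of the degenerate cyclotomic Hecke algebra $H_r^\La$. The number of simple $H_r^\La$-modules is the dimension of the part of $L(\La)$ of height $r$ \cite[Theorem~9.5.1]{Kle}. Thus $\dim K_r\le\dim L(\La)_{\le r}$.

On the other hand, $\ch(K_r)$ contains $e_wv_\La$ for all words of length at most $r$. The associated graded of the span of these vectors contains $L(\La)_{\le r}$. So equality holds throughout.
\end{proof}

\subsection{The category $\cU$}
If $\La'-\La$ is dominant, there is a full quotient functor $\cP^{\La'}\to\cP^\La$ commuting with the $\Theta_i$.

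\begin{defi}
Let $\cU$ be the additive Karoubian envelope of the supercategory whose objects are symbols $\Theta_w$, for words $w$ in $\Z$, and whose morphism spaces are
\[
\Hom_\cU(\Theta_w,\Theta_{w'})=\varprojlim_\La\Hom_{\cP^\La}(\Theta_w\vac,\Theta_{w'}\vac).
\]
\end{defi}

Let $P$ be an object of an electric categorification $\cC$. For large $\La$, the polynomial $f_\La(y)$ vanishes on $\Theta P$. Then there is a functor of module categories $\cP^\La\to\cC$ with $\vac\mapsto P$. Hence a morphism of $\cU$ gives a morphism $\Theta_wP\to\Theta_{w'}P$. This is supernatural in $P$, because on any two given objects it is the action of a single morphism of $\sVW$.

Composing such transformations horizontally and evaluating at $\vac\in\cP^\La$ makes $\cU$ a monoidal supercategory. It acts on every electric categorification. The components of $\cup$ and $\cap$ show that all objects of $\cU$ have left and right adjoints. We denote the right adjoint of $X$ by $X'$.

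\begin{thm}\label{thm:U}
The category $\cU$ is Krull--Schmidt, and $K(\cU)\cong U$ with $[\Theta_i]=e_i$. The basis $B$ of indecomposable objects has the following properties.
\begin{enumerate}
\item[(a)] For $b\in B$, the object $b\vac\in\cP^\La$ is zero or indecomposable, and it is nonzero for large $\La$. Each indecomposable object of $\cP^\La$ arises from exactly one $b$.
\item[(b)] The set $B\cap U_J$ is a basis of $U_J$.
\item[(c)] The structure constants of the product and of the coproduct of $U$ are nonnegative integers.
\item[(d)] The elements $e_i^{(a)}$, $x_\la$ and $x'_\la$ belong to $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\beta=(\beta_i)_{i\in\Z}$ be a finitely supported sequence of nonnegative integers. Let $U^{\le\beta}$ be spanned by the monomials with at most $\beta_i$ factors $e_i$ for all $i$. Let $T^{\le\beta}\subset T^\La$ be spanned by the tensors with at most $\beta_i$ boxes of content $i$. We claim that
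\begin{equation}\label{eq:beta}
U^{\le\beta}v_\La=Uv_\La\cap T^{\le\beta}.
\end{equation}
The inclusion $\subset$ follows from \eqref{eq:box}. By Proposition~\ref{prop:ch}, the leading term of a vector on the right lies in $L(\La)\cap T^{\le\beta}$. So it is the leading term of a vector on the left, and induction gives equality.

Since $\ch$ preserves positivity, all summands of $\Theta_w\vac$ have their class in \eqref{eq:beta} if $w$ has content at most $\beta$. So \eqref{eq:beta} has a basis consisting of these summands.

The leading terms of the electrical relations are the Serre relations. Therefore $\dim U^{\le\beta}$ is at most the dimension of the corresponding part of $U(\mathfrak n^-)$, where $\mathfrak n^-\subset\mathfrak{sl}_\infty$ is generated by the $f_i$. If $\La-\sum_i\beta_i\La_i$ is dominant, this part embeds in $L(\La)$. For such $\La$ the map $U^{\le\beta}\to U^{\le\beta}v_\La$ is thus bijective.

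Consequently the full functors $\cP^{\La'}\to\cP^\La$ kill no summand of $\Theta_w\vac$ once $\La$ is this large. The transition maps in the inverse system are then surjections of finite dimensional algebras with nilpotent kernels, and idempotents lift. It follows that $\cU$ is Krull--Schmidt with $K(\cU)\cong U$, and that $B\cap U^{\le\beta}$ is a basis of $U^{\le\beta}$. This gives (b), and (a) follows from fullness.

The product is positive because $\cU$ is monoidal. The coproduct of $b$, applied to $v_\La\otimes v_{\La'}$, is $\delta([b\vac])$. Taking $\La$ and $\La'$ large proves (c).

For (d) take $\La=a\La_i$. Then $e_i^av_\La$ is $a!$ times a single tensor, so $\Theta_i^a\vac$ is a multiple of one indecomposable object. Its class involves $a$ boxes, so it is not a summand of $\Theta^k\vac$ for $k<a$. Its multiplicity is therefore the dimension of the $(i,\dots,i)$-weight space of a simple module over the degenerate affine Hecke algebra. This is $a!$ by Kato's theorem \cite[Theorem~4.3.2]{Kle}. Hence $e_i^{(a)}\in B$. Now $x_\la$ is the class of an object, and $x_\la v_\La$ is a single tensor for $\La=\sum_j\la_j\La_{3j}$. So $x_\la\in B$, and likewise $x'_\la\in B$.
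\end{proof}

We use the same letters for elements of $B$ and for objects. Note that $x'_\la$ is the right adjoint of $x_\la$.

\begin{cor}\label{cor:based}
The ideal $I_{>\la}$ is spanned by the elements of $B$ which are summands of objects $\Theta_wx_\mu\Theta_{w'}$ with $\mu>\la$.
\end{cor}

\begin{proof}
The classes of these objects span $I_{>\la}$. The basis $B$ acts by nonnegative matrices on $F^0$, hence on $N_k$, hence on $N(\nu)$ by Theorem~\ref{thm:U}(c). So if an object kills $N(\nu)$, then so does each of its summands. By Lemma~\ref{lem:N}, all the summands lie in $I_{>\la}$.
\end{proof}

\section{Categorification Theorems}

\subsection{An idempotent comonad}
Fix $\la$ and write $x=x_\la$. Let $\cU_\la$ be the quotient of $\cU$ by the morphisms factoring through direct sums of objects in $B\cap I_{>\la}$. By Corollary~\ref{cor:based} it is a Krull--Schmidt monoidal supercategory with adjoints, and $K(\cU_\la)=U/I_{>\la}$.

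An electric categorification has \emph{type $\le\la$} if it is killed by all $x_\mu$ with $\mu>\la$. In that case $\cU_\la$ acts on it.

Choose the parity of $x'$ so that the adjunction is even. Put $\eps=xx'$, and let $\pi\colon\eps\to\mathbf 1$ be the counit in $\cU_\la$. For large $J$, Lemma~\ref{lem:ideal} identifies the image of $U_J$ in $U/I_{>\la}$ with $\prod_{\nu\le\la}\End V_J(\nu)$. By Lemma~\ref{lem:x}, $x$ and $x'$ lie in the factor $\End V_J(\la)$, and $\eps$ is an idempotent of rank one there. Hence in $U/I_{>\la}$ we have
\begin{equation}\label{eq:rankone}
\eps x=x,\qquad x'\eps=x',\qquad\eps(U/I_{>\la})\eps=\C\eps,\qquad(U/I_{>\la})\eps\cong V(\la).
\end{equation}

\begin{lem}\label{lem:comonad}
Let $\cC$ be a categorification of type $\le\la$, or $\cU_\la$ itself.
\begin{enumerate}
\item[(a)] The morphisms $\pi x$, $x'\pi$ and $\pi\eps=\eps\pi$ are isomorphisms.
\item[(b)] We have $\add(x\cC)=\{A\mid\pi_A\colon\eps A\to A\text{ is an isomorphism}\}$. For such $A$ and any $X$, the map $\Hom(A,\eps X)\to\Hom(A,X)$ is bijective.
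\item[(c)] The object $\eps$ is indecomposable. If $T\in\cU_\la$ is such that $\pi T$ and $T\pi$ are isomorphisms, then $T\cong\eps^{\oplus N}$ for some $N$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphisms $\pi x$ and $x'\pi$ are split epimorphisms by the zigzag identities. By \eqref{eq:rankone}, their sources and targets have the same class. So they are isomorphisms. Then $\pi\eps$ and $\eps\pi$ are both inverse to the comultiplication of the comonad $\eps$. This proves (a), and the first claim of (b) follows.

For the second claim we may take $A=xX_0$. By adjunction the map becomes $\Hom(X_0,x'\eps X)\to\Hom(X_0,x'X)$, which is bijective by (a).

The objects $T$ as in (c) are closed under summands and products, and they include $\eps\neq0$. Their classes lie on the line $\C\eps$. So there is exactly one indecomposable $T_0$ among them. Write $\eps\cong T_0^{\oplus k}$ and $T_0T_0\cong T_0^{\oplus l}$. Then $\eps\eps\cong\eps$ gives $kl=1$.
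\end{proof}

\begin{defi}
Put $Z_\la=\End_{\cU_\la}(\eps)$ and
\[
\hV(\la)=\add(\cU_\la\eps)=\{Y\in\cU_\la\mid Y\pi\text{ is an isomorphism}\}.
\]
\end{defi}

The ring $Z_\la$ is even and local with residue field $\C$. It is commutative by the Eckmann--Hilton argument, since $\pi\eps=\eps\pi$ is an isomorphism. It acts on $\hV(\la)$ through $Y\cong Y\eps$, and on $\add(x\cC)$ through $A\cong\eps A$. By \eqref{eq:rankone} we have $K(\hV(\la))\cong V(\la)$.

For a $Z_\la$-linear supercategory $\cA$, let $\hV(\la)\boxtimes_{Z_\la}\cA$ be the additive envelope of the category of pairs $(Y,A)$, with morphism spaces $\Hom(Y,Y_1)\otimes_{Z_\la}\Hom(A,A_1)$.

\subsection{The Structure Theorem}
Let $\cC$ be any electric categorification. Put
\[
\cC_{\ge\la}=\add\{\Theta_wx_\mu X\mid\mu\ge\la,\ X\in\cC,\ w\text{ a word}\},
\]
and define $\cC_{>\la}$ in the same way. These subcategories are stable. They form a descending filtration of $\cC$, which is finite if $\cC$ is bounded.

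The quotient $\cC/\cC_{>\la}$ by the morphisms factoring through $\cC_{>\la}$ has type $\le\la$. Inside it we have the \emph{layer} $\cC_\la=\cC_{\ge\la}/\cC_{>\la}$ and the \emph{multiplicity category} $\cA_\la=\add(x_\la(\cC/\cC_{>\la}))$.

\begin{thm}[Structure Theorem]\label{thm:structure}
The morphism spaces of $\hV(\la)$ are free of finite rank over $Z_\la$. For every electric categorification $\cC$, the functor $(Y,A)\mapsto YA$ is an equivalence of $\cU$-module categories
\[
\hV(\la)\boxtimes_{Z_\la}\cA_\la\xrightarrow{\ \sim\ }\cC_\la.
\]
It induces a bijection from pairs of indecomposable objects to indecomposable objects. In particular $K(\cC_\la)\cong V(\la)\otimes K(\cA_\la)$.
\end{thm}

\begin{proof}
We may assume that $\cC$ has type $\le\la$. The two actions of $Z_\la$ on $YA\cong Y\eps A$ agree, so the functor is well defined.

Let $Y,Y_1\in\hV(\la)$ and put $G=Y'Y_1\in\hV(\la)$. By adjunction and Lemma~\ref{lem:comonad}(b),
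\begin{gather*}
\Hom(Y,Y_1)\cong\Hom(Y\eps,Y_1)\cong\Hom(\eps,G)\cong\Hom(\eps,\eps G),\\
\Hom(YA,Y_1A_1)\cong\Hom(A,GA_1)\cong\Hom(A,\eps GA_1)
\end{gather*}
for $A,A_1\in\cA_\la$. Under these identifications the functor becomes the natural map
\[
\Hom(\eps,T)\otimes_{Z_\la}\Hom(A,A_1)\longrightarrow\Hom(A,TA_1),\qquad T=\eps G.
\]
By Lemma~\ref{lem:comonad}(c) we have $T\cong\eps^{\oplus N}$. Hence $\Hom(Y,Y_1)$ is free of rank $N$. The map is additive in $T$ and bijective for $T=\eps$. So the functor is fully faithful.

Now let $Y$ and $A$ be indecomposable. The algebra $\End(YA)=\End(Y)\otimes_{Z_\la}\End(A)$ is finite dimensional. It is nonzero by freeness. The image of $\End(Y)$ in it is a local algebra with residue field $\C$ which commutes with $\End(A)$. So the radicals of the two factors generate a nilpotent ideal, with quotient $\End(A)/\rad\End(A)$. Thus $YA$ is indecomposable.

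Let $Y_1$ and $A_1$ be indecomposable as well. If $Y\not\cong Y_1$ or $A\not\cong A_1$, then all compositions $YA\to Y_1A_1\to YA$ lie in this nilpotent ideal. So $YA\not\cong Y_1A_1$.

The essential image is therefore closed under summands. It contains all objects $\Theta_wxX\cong(\Theta_w\eps)(xX)$, and so it is $\cC_\la$.
\end{proof}

\subsection{Minimal categorifications}
Put $\cV(\la)=\hV(\la)\boxtimes_{Z_\la}\C$. Let $\mathrm{Cl}_1$ be the Clifford superalgebra with one odd generator.

\begin{thm}[Classification Theorem]\label{thm:minimal}\leavevmode
\begin{enumerate}
\item[(a)] The category $\cV(\la)$ is a simple bounded electric categorification, and $K(\cV(\la))\cong V(\la)$.
\item[(b)] Every simple bounded electric categorification is equivalent to $\cV(\la)$ or to $\cV(\la)\otimes\mathrm{Cl}_1$, for a unique $\la$.
\item[(c)] Every electric categorification $\cC$ with $K(\cC)\cong V(\la)$ is equivalent to $\hV(\la)\boxtimes_{Z_\la}R$ for a finite dimensional local $Z_\la$-superalgebra $R$.
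\item[(d)] The category $\cV(\la)$ is self-injective: for each object $X$, the functor $\Hom(X,-)^*$ is representable.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Choose $\La$ with $x\vac\ne0$ in $\cP^\La$. By Theorem~\ref{thm:U}(a) and Corollary~\ref{cor:based}, the indecomposable objects of $\cP^\La_{>\la}$ are of the form $b\vac$ with $b\in I_{>\la}$. So $A=x\vac$ is an indecomposable object of the multiplicity category, and $\End(A)$ has residue field $\C$. Consider $\add(\cU A)$ in the layer, modulo the stable ideal generated by $\rad\End(A)$. This is an electric categorification, and it is equivalent to $\cV(\la)$ by Theorem~\ref{thm:structure}. It has type $\le\la$ and Grothendieck group $V(\la)$.

From now on, $A$ denotes the image of this object in $\cV(\la)$. Let a stable ideal contain a nonzero morphism $YA\to X$. By adjunction and Lemma~\ref{lem:comonad}(b), it contains a nonzero morphism $A\to\eps Y'X\cong A^{\oplus N}$. Since $\End(A)=\C$, it contains $\mathrm{id}_A$, and hence everything.

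(b) Let $\la$ be maximal with $x_\la\cC\ne0$. Then $\cC_{>\la}=0$. The morphisms factoring through $\cC_{\ge\la}$ form a nonzero stable ideal, so $\cC=\cC_\la$. By Theorem~\ref{thm:structure}, a proper nonzero ideal of $\cA_\la$ would generate a proper nonzero stable ideal of $\cC$. So $\cA_\la$ has a single indecomposable object, and its endomorphisms form a division superalgebra. This is $\C$ or $\mathrm{Cl}_1$. The Grothendieck group determines $\la$.

(c) The objects $x_\mu$ with $\mu>\la$ kill $K(\cC)$, hence $\cC$, while $x_\la$ does not. So $K(\cC_\la)=V(\la)\otimes K(\cA_\la)$ is a nonzero submodule of $V(\la)$. Thus $\cC=\cC_\la$, and $\cA_\la$ has a single indecomposable object. Let $R$ be its endomorphism algebra.

(d) Put $A_0=x'A$. Then $A\cong xA_0$ and $\End(A_0)=\Hom(\eps A,A)=\C$. Since $x'\cong x'\eps$, the functor $x'$ takes values in $\add(A_0)$. Therefore, naturally in $X$,
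\[
\Hom(YA,X)\cong\Hom(A_0,x'Y'X)\cong\Hom(x'Y'X,A_0)^*\cong\Hom(X,Y''x''A_0)^*.\qedhere
\]
\end{proof}

\subsection{Cells and the Peter--Weyl filtration}
Let $B_\la$ consist of the elements of $B$ which lie in $I_{\ge\la}$ but not in $I_{>\la}$. We have $\bigcap_\la I_{>\la}=0$, because $U_J$ acts faithfully on the sum of its finite dimensional modules. So $B$ is the disjoint union of the $B_\la$, and $x_\la\in B_\la$.

For $b\in B$ let $\langle b\rangle$ be the set of elements of $B$ which are summands of objects $XbX_1$. Two elements lie in the same \emph{two-sided cell} if these sets agree.

\begin{thm}[Cell Theorem]\label{thm:cells}
The two-sided cells are the sets $B_\la$. We have $B_\mu\subset\langle x_\la\rangle$ if and only if $\la\preceq\mu$. Multiplication in $\cU_\la$ is a bijection
\[
\{\text{indecomposables of }\add(\cU_\la\eps)\}\times\{\text{indecomposables of }\add(\eps\,\cU_\la)\}\xrightarrow{\ \sim\ }B_\la .
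\]
\end{thm}

\begin{proof}
Let $b\in B$ act nontrivially on some $V_J(\mu)$, with $J$ large. The ideal generated by $b$ in $U/I_{>\mu}$ then contains $\End V_J(\mu)$ for all large $J$, and so it contains $I_{\ge\mu}/I_{>\mu}$. Both $\langle b\rangle$ and $B\cap I_{>\mu}$ span ideals, so $B_\mu\subset\langle b\rangle$. This applies to every $b\in B_\mu$. By Lemma~\ref{lem:x}(a) it also applies to $b=x_\la$ if $\la\preceq\mu$.

If $\la\not\preceq\mu$, then $x_\la$ kills $N(\mu)$ by Lemmas~\ref{lem:x} and~\ref{lem:N}. By positivity, so does every element of $\langle x_\la\rangle$. But $x_\mu$ does not. This proves the first two claims.

For the last claim apply Theorem~\ref{thm:structure} to $\cP^\La$. By Theorem~\ref{thm:U}(a), any finitely many indecomposable objects of $\cU_\la$ stay indecomposable and distinct in $\cP^\La/\cP^\La_{>\la}$ for large $\La$. So the products in question are indecomposable and distinct. They exhaust $B_\la$, since each element of $B_\la$ is a summand of some $(\Theta_w\eps)(x\Theta_{w'})$.
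\end{proof}

In particular, the thick tensor ideals of $\cU$ correspond to the upper sets for weak dominance.

\begin{cor}\label{cor:finite}
Let $J$ be a window of cardinality $2m$.
\begin{enumerate}
\item[(a)] For $\ell(\la)\le m$, the subspace $V_J(\la)\subset V(\la)$ is spanned by classes of indecomposable objects of $\cV(\la)$. These objects generate an additive subcategory which is stable under $\Theta_i$, $i\in J$, and categorifies $V_J(\la)$.
\item[(b)] The functionals dual to $B\cap U_J$ form a basis of $\C[\mathrm{Sp}(H_J)]$. For each $\la$, a subset of this basis spans the matrix coefficients of the $V_J(\nu)$ with $\nu\le\la$. The structure constants for product and coproduct are nonnegative integers.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:cells}, we have $I_{\ge\la}/I_{>\la}\cong V(\la)\otimes\eps(U/I_{>\la})$, and $B_\la$ is the product basis. By Lemma~\ref{lem:ideal} and Theorem~\ref{thm:U}(b), the subset $B_\la\cap U_J$ spans a copy of $\End V_J(\la)$ in this space. Since $V_J(\la)$ occurs only once in $V(\la)$, this copy has the form $V_J(\la)\otimes M$ with $M\neq0$. The first factors of the elements of $B_\la\cap U_J$ therefore span $V_J(\la)$. This proves (a).

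For (b), note that $\C[\mathrm{Sp}(H_J)]=\bigcup_\la\big(U_J/(I_{>\la}\cap U_J)\big)^*$, and apply Corollary~\ref{cor:based} and Theorem~\ref{thm:U}(c).
\end{proof}

\section{Category $\cO$ for the periplectic Lie superalgebra}

Write $\mathfrak p(n)=\mathfrak g_{-1}\oplus\mathfrak{gl}_n\oplus\mathfrak g_1$ with $\dim\mathfrak g_1=\binom{n+1}2$. Let $\cO$ be the BGG category with integral weights. It is a $\sVW$-module category, with $\Theta$ given by tensoring with the natural representation \cite{BDE2}.

Inducing the Verma modules of $\mathfrak{gl}_n$ from $\mathfrak{gl}_n\oplus\mathfrak g_{-1}$ gives the (thick) Verma modules $M(\mathbf a)$. We label them by their suitably shifted highest weights $\mathbf a\in\Z^n$. We recall how translation functors act on them. The module $\Theta_iM(\mathbf a)$ has a Verma flag with one factor for each $k$ with $a_k=i\pm1$, and this factor is obtained by replacing $a_k$ by $i$. See \cite[\S5]{BDE1}, where the computation is done for Kac modules in the same way, and \cite{CC}.

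Hence $\cO$ is an electric categorification. In the Grothendieck group of the abelian category $\cO$, the Verma modules span a copy of $H^{\otimes n}$. All objects of $\cU$ act by exact functors. Such a functor vanishes as soon as it kills all Verma modules, because every simple module is a quotient of one.

\begin{thm}[Bernstein--Gelfand Theorem for $\mathfrak p(n)$]\label{thm:BG}
An element of $B_\mu$ acts nontrivially on $\cO$ if and only if $|\mu|\le n$. In particular $\cO$ is bounded. Two objects of $\cU$ give isomorphic functors on $\cO$ if and only if they agree on the classes of all Verma modules.
\end{thm}

\begin{proof}
As a $U_J$-module, $H$ is the sum of $H_J$ and trivial modules. For large $J$, the constituents of $H^{\otimes n}$ are therefore exactly the $V_J(\nu)$ with $|\nu|\le n$, that is, with $\nu\le(n)$. By Lemma~\ref{lem:ideal}, the annihilator of $H^{\otimes n}$ is $I_{>(n)}$. This gives the first claim, and it shows that $\cU_{(n)}$ acts on $\cO$. Two objects which agree on $H^{\otimes n}$ have the same class in $K(\cU_{(n)})=U/I_{>(n)}$. So they are isomorphic in $\cU_{(n)}$.
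\end{proof}

Let $\mathbf n=(n_1,\dots,n_d)$ be a composition of $n$. Let $\cO^{\mathbf n}$ be the parabolic category for the Levi subalgebra $\mathfrak{gl}_{n_1}\oplus\dots\oplus\mathfrak{gl}_{n_d}$. Its parabolic Verma modules span $\bigotimes_j\bigwedge^{n_j}H$. Let $M_{\mathbf n}$ be the one whose class is, up to sign,
\[
\bigotimes_j\,(\alpha_3\wedge\alpha_6\wedge\dots\wedge\alpha_{3n_j}).
\]

\begin{thm}\label{thm:parabolic}
Let $\la$ be the partition with column lengths $n_1,\dots,n_d$. The category $\add(\cU M_{\mathbf n})$ consists of projective modules of $\cO^{\mathbf n}$ and is equivalent to $\cV(\la)$. In particular it is self-injective, and it does not depend on the order of the $n_j$.
\end{thm}

\begin{proof}
For large $J$, the module $\bigotimes_j\bigwedge^{n_j}H$ has only constituents $V_J(\kappa)$ with $\kappa\preceq\la$, and $V_J(\la)$ occurs once. So $\cO^{\mathbf n}$ has type $\le\la$, and $x$ has rank one on this module.

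The element $x'$ replaces each $\alpha_{3j}$ in $[M_{\mathbf n}]$ by $\alpha_{3j-1}$, and $x$ reverses this. Thus $\eps M_{\mathbf n}$ has a parabolic Verma flag with the single factor $M_{\mathbf n}$. It follows that $M_{\mathbf n}\cong\eps M_{\mathbf n}$ lies in the multiplicity category $\cA_\la$. Since $\End(M_{\mathbf n})=\C$, Theorem~\ref{thm:structure} gives $\add(\cU M_{\mathbf n})\simeq\cV(\la)$.

Finally, choose a surjection $P\to M_{\mathbf n}$ with $P$ induced from a projective module in the parabolic category for $\mathfrak{gl}_n$. Then $\eps P$ is projective and nonzero. It has a parabolic Verma flag, and all its factors are $M_{\mathbf n}$ because $\eps$ has rank one. Parabolic Verma modules have no self-extensions, so $M_{\mathbf n}$ is a summand of $\eps P$. Objects of $\cU$ have exact right adjoints and so preserve projectives.
\end{proof}

\appendix
\section{Proof of the Comultiplication Theorem}\label{app}

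\subsection{Two formulas in $\sVW$}
For every polynomial $g$ in $y_1,y_2$ we have
\begin{equation}\label{eq:bubble}
\cap g\cup=0,\qquad sg\cup=-g\cup,\qquad\cap gs=\cap g.
\end{equation}
Indeed, $\cap gy_2\cup$ equals both $\cap g(y_1+1)\cup$ and $\cap g(y_1-1)\cup$, which gives the first identity. The other two follow from it and \eqref{eq:dots} by induction on the degree of $g$.

Let a polynomial $F(y'_1,y'_2;y_1,y_2)$ act on $\End(*^2)$, with the primed dots on top and the unprimed dots at the bottom. If $F(y_2,y_1;y_1,y_2)=0$, then
\begin{equation}\label{eq:loc}
F\cdot s=\frac{F(y_1,y_2;y_1,y_2)}{y_2-y_1}+\frac{F(p+1,p;r,r+1)}{p-r}\,E.
\end{equation}
Here $p$ is the dot on the right leg of the cup and $r$ the dot on the left leg of the cap. To see this, note that both sides are linear over the polynomial ring. For the generators $F=y'_2-y_1$ and $F=y_2-y'_1$ of the ideal, the formula is \eqref{eq:dots}.

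Both formulas extend to Laurent series in $t^{-1}$ whose coefficients involve dots of the other colour. From now on $y$ stands for $Y$, and the generators without a colour index stand for their proposed images.

\subsection{The relations other than the braid relation}
The relations \eqref{eq:snake} hold colour by colour. The relations \eqref{eq:dots} hold on each of the four kinds of components by construction. For $G$ they read $(p-r)G=\cup_b\cap_a$ and $((r+1)-(p+1))G=-\cup_b\cap_a$.

By \eqref{eq:bubble}, any diagram containing a dotted circle vanishes. This gives $s\cup=-\cup$ and $\cap s=\cap$. For $s^2=1$ put $z=y_1-y_2$. The components of $s^2$ are
\begin{align*}
aa\to aa&\colon\ s_a^2=1, & aa\to bb&\colon\ s_bG+Gs_a=-G+G=0,\\
ab\to ab&\colon\ z^{-2}+\varphi(z)\varphi(-z)=1, & ab\to ba&\colon\ C(-z^{-1}+z^{-1})=0.
\end{align*}
Together with \eqref{eq:dots} this gives \eqref{eq:quad}.

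For \eqref{eq:fork} start with a strand of colour $a$, and write $y_1,y_2,y_3$ for the dots on top. The component $a\to aaa$ is the relation in $\sVW$. Using \eqref{eq:snake}, the other components are multiples of a single diagram with a cup of colour $b$, with the following coefficients.
\[
\begin{array}{c|c|c}
\text{target}&(s\otimes1)(1\otimes\cup)&(1\otimes s)(\cup\otimes1)\\\hline
bba&-(y_2-y_3)^{-1}&(y_3-y_2)^{-1}\\
abb&(y_2-y_1)^{-1}&((y_2-1)-(y_1-1))^{-1}\\
bab&\varphi(y_2-y_1)&\varphi(y_1-1-y_2)
\end{array}
\]
They agree by \eqref{eq:phi}. Rotating \eqref{eq:fork} with \eqref{eq:snake} gives $(1\otimes\cap)(s\otimes1)=(\cap\otimes1)(1\otimes s)$ as well.

\subsection{The braid relation}
Put $\Xi=s_1s_2s_1-s_2s_1s_2$. From \eqref{eq:dots} and $s^2=1$ we get
\begin{align*}
y_3\Xi-\Xi y_1&=(s_1s_2E_1-E_2s_1s_2)+(s_1E_2s_1-s_2E_1s_2),\\
y_1\Xi-\Xi y_3&=(E_1s_2s_1-s_2s_1E_2)+(s_1E_2s_1-s_2E_1s_2).
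\end{align*}
Each bracket vanishes by \eqref{eq:fork} and its rotated version. Differences of dots of different colours are invertible, and the parity of the number of strands of each colour is preserved. So $\Xi$ can only have components which reverse the colour sequence. There are four cases. In the last three, $w$ is the dot on the strand of colour $b$, and $s$, $E$, $y_1$, $y_2$, $p$, $r$ refer to the two strands of colour $a$.

\emph{Case $aaa\to aaa$.} All terms involving the colour $b$ contain a circle. What remains is \eqref{eq:braid} in $\sVW$.

\emph{Case $aab\to baa$.} Put $\Phi=\varphi(y_1-w)\varphi(y_2-w)$, $P=p+1-w$ and $R=r+1-w$. Then
\[
\Xi=(\Phi s-s\Phi)+D_1G_2G_1-G_2G_1D_2 .
\]
By \eqref{eq:loc} and \eqref{eq:phi}, the bracket equals
\[
\frac{R^{-2}-P^{-2}}{P-R}E=\frac{P+R}{P^2R^2}E.
\]
Straightening the strand of colour $b$ gives $G_2G_1=-\frac1{PR}E$. The factors $D_1$ and $D_2$ act as $P^{-1}$ and $-R^{-1}$. So
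\[
\Xi=\Big(\frac{P+R}{P^2R^2}-\frac1{P^2R}-\frac1{PR^2}\Big)E=0.
\]

\emph{Case $baa\to aab$.} Put $\Phi=\varphi(w-y_1)\varphi(w-y_2)$, $P=p-w$ and $R=r-w$. Then
\[
\Xi=(s\Phi-\Phi s)+G_1G_2D_1-D_2G_1G_2 .
\]
Now the bracket equals $-\frac{P+R}{P^2R^2}E$, and $G_1G_2=\frac1{PR}E$. The factors $D_1$ and $D_2$ act as $R^{-1}$ and $-P^{-1}$. Again $\Xi=0$.

\emph{Case $aba\to aba$.} Put $P=y_1-w$ and $R=y_2-w$, so that $D_1=-P^{-1}$ and $D_2=R^{-1}$. Then $\Xi=F\cdot s+D_1^2D_2-D_1D_2^2$, where
\[
F=\varphi(w-y'_1)\varphi(y_1-w)-\varphi(y'_2-w)\varphi(w-y_2).
\]
This $F$ satisfies the hypothesis of \eqref{eq:loc}. By \eqref{eq:phi} we have $F(p+1,p;r,r+1)=0$, and
\[
F\cdot s=\frac{R^{-2}-P^{-2}}{R-P}=-\frac{P+R}{P^2R^2}.
\]
This cancels $D_1^2D_2-D_1D_2^2=\frac{P+R}{P^2R^2}$, and Theorem~\ref{thm:comult} is proved.\qed

\end{document}
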